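\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{assump}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Noise restores d'Alembert's principle for a stiff elastic thread}
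\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed elastic thread that is very hard to stretch should move as if it were inextensible. If it starts with energy in its stretching vibrations, the theory of strong constraining forces predicts a correction: the vibrations keep their actions and exert a force. Drivas and Glukhovskiy computed this force formally and found a nonlocal resistance to bending. We study the limit rigorously for a thread with positive bending stiffness and an internal damping that is weaker than viscosity at short wavelengths. We prove that an added bending stiffness is the only correction that can occur. We then prove that it is destroyed by a random force, which may be smaller than every power of the singular parameter. For all data of bounded energy, with no preparation and no non-resonance condition, the stretching vibrations vanish and the motion converges, on every bounded time interval, to the set of weak solutions of d'Alembert's equation. For a planar thread with viscous damping at large scales the limit is unique. The cause is parametric resonance with short bending waves, which we quantify by a trace inequality for Hill's equation and a small ball estimate.
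\end{abstract}

\maketitle

\section{Introduction}

An inextensible thread is a shorthand for an elastic thread that is very hard to stretch. Its equation of motion is postulated through d'Alembert's principle, according to which the force that maintains a constraint is normal to the constraint set. One would like to derive this postulate from Newton's law by sending the stiffness to infinity.

With finitely many degrees of freedom the answer is known. Let $U$ have a nondegenerate minimum along a submanifold $\M$, and let a particle move in the potential $U_0+\ve^{-2}U$. Rubin and Ungar \cite{RU57} proved that the limit $\ve\to0$ obeys d'Alembert's principle if the initial velocity is tangent to $\M$. This fails for \textit{ill-prepared} data, which put a finite amount of energy into the oscillations across $\M$. Under non-resonance conditions each normal mode keeps its action $c_i$, and the limit feels the extra potential $\sum c_i\sqrt{\lambda_i}$, where $\lambda_i$ are the normal eigenvalues of the Hessian of $U$. This is the theorem of Takens \cite{T80} and Bornemann \cite{B98}.

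Drivas and Glukhovskiy \cite{DG} carried this formula over to continuum mechanics. In gas dynamics, where Ebin \cite{E77} had treated prepared data, it reproduces the acoustic force of M\'etivier and Schochet \cite{MS03}. For a closed homogeneous thread $X(s,t)$ it predicts
\be\label{takens}
X_{tt}=(\sigma X_s)_s-(KX_{ss})_{ss},\qquad |X_s|=1,\qquad K=\sum_i\frac{c_i\,\varphi_i^2}{\sqrt{\lambda_i}},
\ee
where $\sigma$ is the tension and $(\lambda_i,\varphi_i)$ are the eigenpairs of $-\partial_s^2+|X_{ss}|^2$. Stretching vibrations would thus give the thread a resistance to bending. The derivation is formal, and \cite[Section 3.4]{DG} asks whether the resulting stabilization can be observed.

In this paper we determine the limit in the presence of a minute random force, and find that the effect disappears. We consider closed curves $X:\T\times[0,\infty)\to\R^d$, where $\T=\R/2\pi\mathbb Z$ and $d\ge2$, that solve
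\be\label{rod}
X_{tt}+X_{ssss}+\Gamma_\ve X_t=\frac1{2\ve^2}\big((|X_s|^2-1)X_s\big)_s+W_t .
\ee
The singular term is the hyperelastic force of \cite{DG} for the stored energy $\frac18(|X_s|^2-1)^2$. Some regularization of that force is needed, because ill-prepared data make the tension change sign, and the equation for transverse waves is elliptic where the tension is negative. We use a bending stiffness, which can have any positive value and is set to one by rescaling time. The term $\Gamma_\ve X_t$ is a structural damping in the sense of \cite{CR}, for example $\nu|\partial_s|^{2\beta}X_t$ with $\frac34<\beta<1$ and any $\nu>0$. Neither term removes the formal correction in \eqref{takens}: bending is a regular potential, and damping only makes the $c_i$ decay at finite rates. Finally, $W$ is a Wiener process which may be $O(\ve^\infty)$ in every Sobolev norm.

We prove three statements, for arbitrary data of bounded energy and on arbitrary bounded time intervals.
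\begin{enumerate}
\item With or without noise, every limit is an inextensible thread with bending stiffness $1+K$ for some function $K\ge0$ (Theorem \ref{form}). This confirms the form of the correction in \eqref{takens}.
\item With noise, the energy of the stretching vibrations tends to zero and there is no correction (Theorem \ref{main}). Every limit is a weak solution of
\be\label{dalembert}
X_{tt}+X_{ssss}+\Gamma X_t=(\sigma X_s)_s,\qquad |X_s|=1 .
\ee
\item If $d=2$ and the limiting damping $\Gamma$ is viscous, the whole family converges to a single solution of \eqref{dalembert} (Corollary \ref{unique}).
\end{enumerate}
So a force far too small to enter any term of an asymptotic expansion destroys all the adiabatic invariants at once. This differs from finite dimensions, where the adiabatic potential survives even noise of fixed strength \cite{Re,LRS}; see \cite{HNS} for other ways of realizing constraints in that setting.

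The cause is parametric resonance between stretching vibrations and bending waves of wavelength $\ve^{1/2}$. For the breathing mode of a circular shell this instability goes back to Goodier and McIvor \cite{GM}. Rigorous work on inextensible curves includes local well-posedness of the elastica \cite{BT}, the passage from rigid chains to whips \cite{P11}, and Young measure solutions \cite{SV}. The stiff limit of rods is derived asymptotically in \cite{BKMW}. We know of no earlier convergence theorem for ill-prepared data.

Our proof borrows from one-dimensional spectral theory. Lemma \ref{trace} is a sum rule in the tradition of Deift and Killip \cite{DK}, proved with a Riccati identity of the kind used by Kotani \cite{Ko}. Sharp Szeg\H{o} theorems for canonical systems are due to Bessonov and Denisov \cite{BD}. Lemma \ref{wegner} is an estimate of Wegner type \cite{We}, and measuring growth by a determinant is the idea behind the Thouless formula \cite{Th}. Appendix \ref{app} converts these linear facts into a bound on probabilities for the nonlinear equation.

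Section \ref{results} states the results and Section \ref{estimates} proves the first one. Section \ref{hill} treats Hill's equation, Section \ref{decay} proves the main theorem, and Section \ref{uniq} proves uniqueness.

\section{Stiff thread and inextensible limit}\label{results}

We write $\|\cdot\|$, $\|\cdot\|_r$ and $\|\cdot\|_\infty$ for the norms of $L^2(\T)$, $H^r(\T)$ and $L^\infty(\T)$. The projection onto wave numbers $|k|\in B$ is $P_B$, and $\partial_s^{-1}$ is the primitive with mean zero. For a solution $X=X^\ve$ of \eqref{rod} we set
\[
T=X_s,\qquad v=X_t,\qquad a=\frac{|T|^2-1}{2\ve},\qquad H=\tfrac12\big(\|v\|^2+\|T_s\|^2+\|a\|^2\big).
\]
The tension is $a/\ve$, the stretching energy is $\frac12\|a\|^2$, and $H$ is the total energy.

\begin{assump}[Data and damping]\label{data}
The initial data $(X_0^\ve,V_0^\ve)$ are deterministic, have uniformly bounded energy and zero mean velocity, and converge weakly in $H^2\times L^2$ to $(X_0,V_0)$. The operator $\Gamma_\ve$ is a Fourier multiplier. Its symbol $\gamma_\ve$ is even, converges pointwise to the symbol $\gamma$ of an operator $\Gamma$, and satisfies
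\be\label{damping}
\nu|k|^{2\beta}\le\gamma_\ve(k)\le\nu^{-1}\min\big(k^2,\ \ve^{-\alpha}|k|^{2\beta}\big)
\ee
for some $\nu>0$, $\frac34<\beta<1$ and $0\le\alpha<1-\beta$.
\end{assump}

This covers the mildly ill-prepared data of \cite{DG}, in the frame of the center of mass. One admissible damping is the fixed symbol $\nu|k|^{2\beta}$. Another is $\nu\min(k^2,\ve^{-\alpha}|k|^{2\beta})$ with $\alpha>0$, which is ordinary viscosity up to a wave number that can be any power of $1/\ve$ below $\ve^{-1/2}$.

\begin{assump}[Noise]\label{noise}
$W=\sum_{k\ge1}\kappa_k^\ve\,(B_k(t)\cos ks+B_k'(t)\sin ks)$ with independent standard Brownian motions $B_k,B_k'$ in $\R^d$, and
\[
\sum_k k^4(\kappa_k^\ve)^2\le\ve^5,\qquad \kappa_k^\ve\ge\exp(-\ve^{-c_0})\quad\text{for }\ \ve^{-1/3}\le k\le\ve^{-2/3}.
\]
\end{assump}

Whatever $c_0>0$ is, one can take $\kappa_k^\ve=(\ve/k)^p$ with any $p\ge3$, or $\kappa^\ve_k=\exp(-\log^2(k/\ve))$.

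Weak solutions are defined through the balance of angular momentum, which does not contain the tension.

\begin{defi}\label{weak}
Let $K\in L^\infty_tH^1$. A curve $X\in L^\infty_tH^2$ with $|X_s|=1$ and $X(0)=X_0$ is a \textit{weak solution with added stiffness $K$} if $X_t=m_s$ for some $m\in L^\infty_tH^1$ such that, with $T=X_s$,
\be\label{weakeq}
\partial_t(T\wedge m)+\partial_s\big(m\wedge m_s+(1+K)\,T\wedge T_s\big)+T\wedge\Gamma m=0,\qquad
T\wedge m\big|_{t=0}=\partial_sX_0\wedge\partial_s^{-1}V_0 .
\ee
\end{defi}

For smooth fields, \eqref{weakeq} says that $m_t+\Gamma m+((1+K)T_s)_s=\sigma T$ for some $\sigma$. One derivative in $s$ gives \eqref{dalembert} with the extra force $-(KX_{ss})_{ss}$ of \eqref{takens}. The initial condition says that $X_t(0)-V_0$ has the form $(\pi\,\partial_sX_0)_s$, so that $X_t(0)$ is the projection of $V_0$ onto the tangent space of the constraint.

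Fix $t_*<\infty$. Time integrals run over $[0,t_*]$ unless other limits are shown.

\begin{theorem}[Form of the limit]\label{form}
Let Assumption \ref{data} hold. Let $W^\ve$ be any continuous paths in $H^2$ with spatial mean zero, $W^\ve(0)=0$ and $\sup_{t\le t_*}\|W^\ve\|_2\le\ve^2$, for instance $W^\ve=0$. Every sequence $\ve\to0$ has a subsequence along which $X^\ve$ converges in $C_tC^1\cap L^2_tH^2$ to a weak solution $X$ with some added stiffness $K\ge0$, and
\be\label{equipartition}
\int\|X_t^\ve-X_t\|^2\,\rmd t-\int\|a^\ve\|^2\,\rmd t\to0 .
\ee
If $\int\|a^\ve\|^2\,\rmd t\to0$, one can take $K=0$.
\end{theorem}

Let $\mathcal D$ be the set of weak solutions with $K=0$, and put
\[
\dist(X,X')=\|X-X'\|_{C_tC^1}+\|X-X'\|_{L^2_tH^2}+\|X_t-X_t'\|_{L^2_tL^2}.
\]

\begin{theorem}[d'Alembert's principle]\label{main}
There is $c_0=c_0(\alpha,\beta)>0$ with the following property. Under Assumptions \ref{data} and \ref{noise}, for every $t_*<\infty$,
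\[
\int\|a^\ve\|^2\,\rmd t\to0\qquad\text{and}\qquad\dist(X^\ve,\mathcal D)\to0\qquad\text{in probability as }\ve\to0 .
\]
\end{theorem}

\begin{cor}[Unique limit]\label{unique}
Suppose in addition that $d=2$ and $\gamma(k)=\nu k^2$. Then there is exactly one $X\in\mathcal D$ with $T,m\in L^2_tH^2$, and $\dist(X^\ve,X)\to0$ in probability.
\end{cor}

\begin{example}[Breathing circle]
The noise cannot be omitted. For $W=0$, the curve $X=R(t)(\cos s,\sin s)$ solves \eqref{rod} if
\[
\ddot R+\gamma_\ve(1)\dot R+R+\tfrac1{2\ve^2}(R^2-1)R=0 .
\]
Take $R(0)=1$ and $\dot R(0)=V\ne0$. Averaging this oscillator shows that $\dot R^2$ and $a^2$ converge weakly to $\frac12V^2e^{-\gamma(1)t}$. This is the value of $K$ in \eqref{takens}, with a damped action. The damping alone therefore does not remove the vibration.
\end{example}

\begin{remark}[Scope]
We do not treat the undamped thread, nor generic data without noise. The bound $\beta>\frac34$ provides the regularity used in the proof and is probably not necessary. The bound $\alpha+\beta<1$ says that damping is slower than the instability described below. We do not know whether $\mathcal D$ is a single point when the limiting damping is fractional.
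\end{remark}

\subsection*{Informal argument} This paragraph and the next are not used in the proofs. Near a point $s$, a transverse wave of high wave number $k$ obeys $y_{tt}+(k^4+\ve^{-1}ak^2)y=0$. In the time $\tau=t/\ve$ of the stretching vibrations this is Hill's equation
\[
y_{\tau\tau}+\mu\big(\mu+a(s,\tau)\big)y=0,\qquad\mu=\ve k^2 .
\]
For fixed $k$ we have $\mu\to0$, and averaging produces the added stiffness. But the waves with $k\sim\ve^{-1/2}$ fill the range $\mu\sim1$ almost continuously, and some of them resonate with $a$. They grow at a rate $1/\ve$, which exceeds their damping. The energy is bounded, so the vibration must stop.

Two things stand in the way of a proof. The coefficient $a$ is unknown and not periodic, so we need instability for every coefficient. Moreover, the noise is much smaller than the error of any approximate equation, so we cannot follow a growing wave. We measure instead the growth of phase space volume, on the order of $\ve^{-1/2}$ modes at once. This growth is stable under the errors, and it makes a lasting vibration exponentially unlikely.

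\section{Uniform estimates and form of the limit}\label{estimates}

In this section $W$ is a fixed path as in Theorem \ref{form}, and $\ve$ is small. Constants do not depend on $\ve$ or $W$. We fix $r=\frac12(\beta+\frac34)$, so that $\frac34<r<\beta$.

\subsection{Energy and angular momentum}
In the unknowns $(X,v-W)\in H^2\times L^2$, equation \eqref{rod} is a semilinear evolution equation with a locally Lipschitz nonlinearity. Let $\tilde H$ be the energy with $v$ replaced by $\tilde v=v-W$. Then
\[
\tilde H_t+\langle\Gamma_\ve\tilde v,\tilde v\rangle=-\langle\Gamma_\ve W,\tilde v\rangle+\langle T_s,W_{ss}\rangle+\ve^{-1}\langle aT,W_s\rangle\le C\ve^{-1}\|W\|_2(1+\tilde H).
\]
So for every continuous path $W$ in $H^2$ there is a unique global solution, and it depends continuously on $W$. When $\|W\|_2\le\ve^2$ we obtain
\be\label{energy}
\sup_t\big(\|v\|+\|T\|_1+\|a\|\big)+\int\|v\|_\beta^2\,\rmd t\le C .
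\ee
Interpolation gives $\||T|^2-1\|_\infty\le C\ve^{1/2}$. Define $m$ by $m(0)=\partial_s^{-1}V_0^\ve$ and
\be\label{meq}
m_t=\ve^{-1}aT-T_{ss}-\Gamma_\ve\partial_s^{-1}v,\qquad\text{so that}\qquad m_s=v-W,\quad T_t=v_s .
\ee
Both $T$ and $m$ lie in $C_tH^1\cap C^1_tH^{-1}$, which justifies the product and chain rules below. Note that $\|\Gamma_\ve\partial_s^{-1}v\|_{-1}\le C\|v\|$. Taking the wedge product with $T$ removes the singular term:
\be\label{angular}
\partial_t(T\wedge m)+\partial_s\big(m\wedge m_s+T\wedge T_s\big)+T\wedge\Gamma_\ve\partial_s^{-1}v=W_s\wedge m .
\ee

\begin{lemma}\label{mbound}
$\sup_t\|m\|_1\le C$.
\end{lemma}
\begin{proof}
Only the mean $\bar m$ needs a bound. Let $\Pi=|T|^2I-T\otimes T\geq0$. Since $\Pi T=0$, \eqref{meq} gives $|\frac{\rmd}{\rmd t}\int_\T\Pi m|\le C(1+|\bar m|)$. For a unit vector $\xi$, the function $\xi\cdot T$ has mean zero and so vanishes somewhere. There $\xi\cdot\Pi\xi\ge\frac12$. As $\Pi$ is uniformly H\"older continuous, $\int_\T\Pi$ is uniformly positive definite. Hence $|\bar m|\le C+C|\int_\T\Pi m|$, and Gronwall's lemma applies.
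\end{proof}

With $q=T\cdot m$, the stretching vibrations satisfy
\be\label{sound}
\ve a_t=T\cdot v_s,\qquad\|\ve q_t-a\|_{-1}\le C\ve .
\ee
The second relation follows from \eqref{meq} and $a|T|^2=a+2\ve a^2$. It uses only bounds on $\|v\|$, $\|T\|_1$, $\|a\|$ and $\|m\|_1$ at the given time.

\subsection{Gain of regularity}
Let $D_lf=f(\cdot+l)-f$.

\begin{lemma}\label{gain}
For $0<l\le1$,
\be\label{differences}
\int\big(\|D_la\|^2+\|D_lT_s\|^2\big)\rmd t\le C\int\|D_lv\|^2\,\rmd t+Cl^2 .
\ee
Consequently $\int(\|a\|_r^2+\|T\|_{1+r}^2)\,\rmd t\le C$.
\end{lemma}
\begin{proof}
Put $Z=\frac12(|D_lT|^2+|D_{-l}T|^2)$, $\Psi=ZT/|T|^2$ and $\Phi=D_l^*D_lT-\Psi$. Then $T\cdot\Phi=\ve D_l^*D_la$. By \eqref{meq},
\begin{align*}
\frac{\rmd}{\rmd t}\langle m,\Phi\rangle={}&\|D_la\|^2+\|D_lT_s\|^2-\langle D_l(v-W),D_lv\rangle-\langle\Gamma_\ve\partial_s^{-1}D_lv,D_lT\rangle\\
&-\langle T_s,\Psi_s\rangle+\langle\Gamma_\ve\partial_s^{-1}v,\Psi\rangle-\langle m,\Psi_t\rangle .
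\end{align*}
Let $x=\|D_lT_s\|$. Since $\|D_lT\|\le Cl$, we have $\|D_lT\|_\infty\le C(lx)^{1/2}$, and so $\|Z\|_1+\|\Psi\|_1\le Cl^{1/2}x^{3/2}$. From $T_t=v_s$ we get $|\langle m,\Psi_t\rangle|\le Cx\|D_lv\|+C\|Z\|_1$. The last five terms are therefore at most $\frac12x^2+C\|D_lv\|^2+Cl^2$ in absolute value. Also $|\langle m,\Phi\rangle|\le Cl^2$. Integration in time gives \eqref{differences}. Its right side is at most $Cl^{2\beta}$. Multiplying by $l^{-1-2r}$ and integrating in $l$ gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{form}}
By \eqref{energy} and Lemmas \ref{mbound} and \ref{gain}, along a subsequence $X^\ve\to X$ in $C_tC^1\cap L^2_tH^2$ and $m^\ve\rightharpoonup m$ weakly$^*$ in $L^\infty_tH^1$. Here $|T|=1$ and $v=X_t=m_s$. By \eqref{angular}, $T^\ve\wedge m^\ve$ is bounded in $L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$. It thus converges uniformly to $T\wedge m$, which gives the initial condition. With $q=T\cdot m$ it also follows that
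\[
m^\ve-m=\pi^\ve T^\ve+R^\ve,\qquad\pi^\ve=q^\ve-q,
\]
where $R^\ve$ is bounded in $L^\infty_tH^1$ and tends to zero uniformly. Let $K\ge0$ be a weak$^*$ limit of $(\pi^\ve)^2$ in $L^\infty_tH^1$.

Expand $m^\ve\wedge m^\ve_s$. The terms linear in $m^\ve-m$ tend to zero weakly. So do those containing $R^\ve$, after an integration by parts where necessary. Since $(\pi^\ve T^\ve)\wedge(\pi^\ve T^\ve)_s=(\pi^\ve)^2\,T^\ve\wedge T^\ve_s$, we find
\[
m^\ve\wedge m_s^\ve\rightharpoonup m\wedge m_s+K\,T\wedge T_s .
\]
The other terms of \eqref{angular} converge because $T^\ve\to T$ in $L^2_tH^1$. This proves \eqref{weakeq}.

Next, $R^\ve\to0$ in $L^2_tH^{1-\beta}$, while $v^\ve_s$ is bounded in $L^2_tH^{\beta-1}$. Also $T^\ve\cdot v^\ve_s=\ve a^\ve_t\rightharpoonup0$ in $L^2_tH^{-1}$. Hence
\[
\int\|v^\ve-v\|^2\rmd t=-\int\langle v_s^\ve,m^\ve-m\rangle\rmd t+o(1)=-\int\langle\ve a_t^\ve,q^\ve\rangle\rmd t+o(1)=\int\langle a^\ve,\ve q^\ve_t\rangle\rmd t+o(1).
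\]
Since $\ve a^\ve=\frac12(|T^\ve|^2-1)\to0$ in $L^2_tH^1$, \eqref{sound} gives \eqref{equipartition}. If $a^\ve\to0$ in $L^2_tL^2$, then $m^\ve_s\to m_s$ strongly. In that case $m^\ve\wedge m^\ve_s\rightharpoonup m\wedge m_s$, and \eqref{weakeq} holds with $K=0$. \qed

\section{Parametric resonance: Hill's equation with an arbitrary coefficient}\label{hill}

Let $L$ be a large integer, and set
\[
h=L^{-4},\qquad M=L^5,\qquad\tau_j=jh,\qquad\vartheta=L^{-16}.
\]
For a real function $g$ on $[0,L]$, let $S_\mu(\tau,\tau')$ be the propagator of
\be\label{hilleq}
y'=\mu w,\qquad w'=-(\mu+g)y .
\ee
We encode the evolution in the matrix $\D_\mu$ on $(\R^2)^M$ given by
\[
(\D_\mu Y)_j=Y_j-S_\mu(\tau_j,\tau_{j-1})Y_{j-1},\qquad1\le j\le M,\qquad Y_0=0 .
\]
Its determinant is one. Growth of solutions shows up as very small singular values, which make the product of the remaining ones large. Let $\psi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$ and be linear in between. Put
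\be\label{phi}
\phi(x)=\log\max(x,\vartheta)-L^{1/4}\psi(x/\vartheta).
\ee
For a square matrix $\D$, let $\tr\phi(|\D|)$ be the sum of $\phi$ over its singular values. The first term of $\phi$ measures volume growth. The second will pay for the smallness of the noise.

\begin{prop}\label{growth}
Let $g(s,\tau)$ be a real trigonometric polynomial in $s$, Lipschitz in $\tau$, such that
\be\label{gbounds}
\sup_\tau\Big(\|g\|+\Big\|\int_0^\tau g\Big\|_\infty\Big)\le C_0,\qquad
\int_0^L\big(\|g\|_{3/4}^2+\|g_\tau\|_{-1/4}^2\big)\rmd\tau\le C_0L,\qquad
\int_0^L\|g\|^2\rmd\tau\ge\frac L{C_0}.
\ee
Let $\D_{s,\mu}$ be the matrix associated with $g(s,\cdot)$. There are $c_1>0$ and $L_0$, depending only on $C_0$, such that for $L\ge L_0$
\[
\int_\T\int_{L^{-4}}^{L^4}\tr\phi(|\D_{s,\mu}|)\,\frac{\rmd\mu}{\sqrt\mu}\,\rmd s\ge c_1L .
\]
\end{prop}

In the next two subsections $s$ is fixed, $Q(\tau)=\int_0^\tau g$ satisfies $|Q|\le C_0$, and constants depend only on $C_0$. In the variables $(y,w+Qy)$, equation \eqref{hilleq} is the canonical system
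\be\label{canonical}
\mathcal Z'=\mu\,\mathsf J\mathsf H\mathcal Z,\qquad
\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\mathsf H=\begin{pmatrix}1+Q^2&-Q\\-Q&1\end{pmatrix},\quad C^{-1}\le\mathsf H\le C .
\ee
In particular $\|S_\mu(\tau,\tau')\|\le C$ whenever $\mu|\tau-\tau'|\le1$.

\subsection{A trace inequality}
Extend $g$ by the constant $-Q(L)$ on $(L,L+1]$, so that $Q(L+1)=0$. Set $\ell(\mu)=\log\|S_\mu(L+1,0)\|\geq0$. From \eqref{canonical},
\be\label{smallmu}
\ell(\mu)\le CL\mu\qquad(\mu>0).
\ee

\begin{lemma}\label{trace}
For every $\varphi\in H^1(0,L)$,
\[
\Big|\int_0^Lg\varphi\,\rmd\tau\Big|^2\le C\|\varphi\|^2_{H^1(0,L)}\Big(1+\int_0^\infty\ell(\mu)\frac{\rmd\mu}\mu\Big).
\]
\end{lemma}
\begin{proof}
Solve \eqref{hilleq} with a complex parameter $z$ in place of $\mu$ and with $(y,w)(0)=(\frac12,-\frac i2)$. The functions $f_\pm=e^{iz\tau\pm iQ/2}(y\pm iw)$ satisfy
\[
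f_+'=-\tfrac i2ge^{iQ}f_-,\qquad f_-'=2izf_-+\tfrac i2ge^{-iQ}f_+,\qquad f_+(0)=1,\quad f_-(0)=0 .
\]
The function $A(z)=f_+(L+1)$ is entire, and $|A(\mu)|\le e^{\ell(\mu)}$ for real $\mu$. At $z=0$ we have $y+iw=1-iQ/2$, so $A(0)=1$.

Let $\operatorname{Im}z\ge0$. Then $(|f_+|^2-|f_-|^2)'=4\operatorname{Im}z\,|f_-|^2\ge0$. Hence $|A|\ge1$ and $y$ never vanishes. By Gronwall's lemma $f_\pm$ are bounded uniformly in $z$. Since $g$ has bounded variation, an integration by parts in Duhamel's formula gives $f_-=O(1/|z|)$, and so $A=1+O(1/|z|)$. The implied constants may depend on $g$. Let $\log A$ be the branch that vanishes at infinity. Replacing $g$ by $\theta g$ with $0\le\theta\le1$, we see by continuity that $\log A(0)=0$.

Cauchy's theorem applied to $z^{-1}\log A(z)$ now gives $\int_\R\log|A(\mu)|\,\rmd\mu/\mu=0$. So the two half-lines contribute equally to $\int_\R\log|A|\,\rmd\mu/|\mu|$. This matters because only $\mu>0$ corresponds to bending waves. By the Poisson formula,
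\be\label{poisson}
\log|A(i)|=\frac1\pi\int_\R\frac{\log|A(\mu)|}{1+\mu^2}\rmd\mu\le\frac1\pi\int_0^\infty\ell(\mu)\frac{\rmd\mu}\mu .
\ee

Take $z=i$ and write $w/y=\xi_1-i\xi_2$. Then $\xi_1(0)=0$, $\xi_2(0)=1$ and
\[
\xi_1'=-g-2\xi_1\xi_2,\qquad\xi_2'=1+\xi_1^2-\xi_2^2,\qquad(\log|y|)'=\xi_2 .
\]
The second equation gives $\xi_2\ge1$. The first reads $(\xi_1+Q)'=-2\xi_2\xi_1$, which gives $|\xi_1+Q|\le C_0$. It follows that $|\xi_1|+\xi_2\le C$. Since $|y+iw|\ge2|y|$, we have $\log|A(i)|\ge\int_0^{L+1}(\xi_2-1)$. Integrating the second equation,
\[
\int_0^{L+1}\xi_1^2\le C+\int_0^{L+1}(\xi_2^2-1)\le C+C\log|A(i)| .
\]
Finally $\int_0^Lg\varphi=-[\xi_1\varphi]_0^L+\int_0^L\xi_1(\varphi'-2\xi_2\varphi)$. The claim follows from \eqref{poisson}.
\end{proof}

\subsection{Counting small singular values}
\begin{lemma}\label{wegner}
The set of $\mu\in(0,L^4]$ for which $\D_\mu$ has more than one singular value in $[0,2\vartheta]$ has measure at most $CL^9\vartheta$.
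\end{lemma}
\begin{proof}
The operator $\mathsf H^{-1}\mathsf J^{-1}\partial_\tau$ with the conditions $y(0)=y(L)=0$ is self-adjoint in $L^2$ with weight $\mathsf H$. The polar angle gained on $[0,L]$ by a solution of \eqref{canonical} is strictly monotone in $\mu$ and at most $CL|\mu|$ in size. So the operator has at most $CL^5$ eigenvalues in $[-1,L^4+1]$.

Suppose $\D_\mu$ has two singular values in $[0,2\vartheta]$. Then there is a unit vector $Y$ such that the first component of $Y_M$ vanishes and $\eta=\D_\mu Y$ has norm at most $2\vartheta$. On $[\tau_{j-1},\tau_j]$ define
\[
\Y(\tau)=S_\mu(\tau,\tau_j)\big(Y_j-h^{-1}(\tau_j-\tau)\eta_j\big).
\]
This function is continuous, satisfies the boundary conditions, and has $L^2$ norm at least $h^{1/2}/C$. It solves \eqref{hilleq} up to an error of $L^2$ norm at most $Ch^{-1/2}\vartheta$. Hence $\mu$ lies within $C\vartheta/h$ of an eigenvalue.
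\end{proof}

\subsection{Proof of Proposition \ref{growth}}
We first bound the growth for large $\mu$. Let $g_1=P_{\le\mu}g$, so that $|g_1|\le C\mu^{1/2}$. Along solutions of \eqref{hilleq},
\[
\big((1+g_1/\mu)y^2+w^2\big)'=\mu^{-1}\partial_\tau g_1\,y^2-2(g-g_1)yw .
\]
On $[L,L+1]$ the same form with $g$ in place of $g_1$ is conserved. By \eqref{gbounds}, for $\mu\ge C$,
\be\label{largemu}
\int_\T\ \sup_{0\le\tau'\le\tau\le L+1}\log\|S_{s,\mu}(\tau,\tau')\|\,\rmd s\le C\big(L\mu^{-3/4}+\mu^{-1/2}\big).
\ee

By \eqref{gbounds} there is $J_1=J_1(C_0)$ such that $\varphi=P_{\le J_1}g$ satisfies $\iint g\varphi\ge L/(2C_0)$ and $\iint(\varphi^2+\varphi_\tau^2)\le CL$. Lemma \ref{trace} and the Cauchy--Schwarz inequality in $s$ give
\[
\int_\T\int_0^\infty\ell(s,\mu)\,\frac{\rmd\mu}{\mu}\,\rmd s\ge L/C-C .
\]
By \eqref{smallmu} and \eqref{largemu} there is an interval $I=[\mu_*,\mu^*]\subset(0,\infty)$, depending only on $C_0$, such that $\int_\T\int_I\ell\,\rmd\mu\,\rmd s\ge L/C$ for large $L$.

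The matrix $\D_{s,\mu}^{-1}$ contains the block $S_{s,\mu}(L,h)$, whose norm is at least $e^{\ell}/C$ for $\mu\le L^4$. Let $\mathsf s_i$ be the singular values of $\D_{s,\mu}$. Their product is one, so
\[
\sum_i\log\max(\mathsf s_i,\vartheta)=\sum_i\log^+(\vartheta/\mathsf s_i)\ge\max(0,\ \ell-C\log L).
\]
Thus the first term of \eqref{phi} contributes at least $L/C-C\log L$ to the integral.

Let $\mathsf n(s,\mu)\le2M$ be the number of singular values in $[0,2\vartheta]$. The set in Lemma \ref{wegner} contributes at most $CM\cdot L^2\cdot L^9\vartheta=C$ to $\iint\mathsf n\,\mu^{-1/2}$. Outside it $\mathsf n\le1$. Moreover $\mathsf n=0$ if the supremum in \eqref{largemu} is at most $1$, because then $\|\D_{s,\mu}^{-1}\|\le eM$. For $\mu\le L^4$ we have $\mu^{-1/2}\le L\mu^{-3/4}$. By Markov's inequality in $s$,
\[
\int_\T\int_{L^{-4}}^{L^4}\mathsf n\,\frac{\rmd\mu}{\sqrt\mu}\,\rmd s\le C+C\int_0^\infty\min(1,L\mu^{-3/4})\frac{\rmd\mu}{\sqrt\mu}\le CL^{2/3}.
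\]
So the second term of \eqref{phi} contributes at least $-CL^{11/12}$, and the proposition follows. \qed

\section{Decay of the stretching vibrations}\label{decay}

From now on $L=\lfloor\ve^{-c}\rfloor$, where $c=c(\alpha,\beta)>0$ is small and is fixed below. We take $c_0=c/8$. Given $t_0\ge0$, we use the fast time $\tau=(t-t_0)/\ve\in[0,L]$.

\begin{defi}
Let $\Lambda\ge1$. A solution \textit{rings at} $t_0$ if
\begin{gather*}
\|T(t_0)\|_{1+r}+\sup_{0\le\tau\le L}\big(\|v\|+\|T\|_1+\|a\|+\|m\|_1\big)\le\Lambda,\\
\int_0^L\big(\|v\|_\beta^2+\|a\|_r^2+\|T\|_{1+r}^2\big)\rmd\tau\le\Lambda L,\qquad\int_0^L\|a\|^2\rmd\tau\ge L/\Lambda .
\end{gather*}
\end{defi}

\begin{prop}\label{ringing}
For every $\Lambda$ and all sufficiently small $\ve$, uniformly in $t_0$, the probability that the solution rings at $t_0$ is at most $\exp(-\ve^{-1/2})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
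By Doob's inequality, the event $\Omega_\ve=\{\sup_{t\le t_*+1}\|W\|_2\le\ve^2\}$ has probability $1-O(\ve)$. On it the estimates of Section \ref{estimates} hold up to time $t_*+1$. For large $\Lambda$, the two upper bounds in the definition therefore hold for all $t_0\in[0,t_*]$ outside a set of measure $C/\Lambda$, with $C$ independent of $\Lambda$. Averaging over $t_0$, we get on $\Omega_\ve$
\[
\int\|a\|^2\rmd t\le C\ve L+C/\Lambda+C\,\big|\{t_0\le t_*:\text{the solution rings at }t_0\}\big| .
\]
The last term has expectation $o(1)$ by Proposition \ref{ringing}. Since $\Lambda$ is arbitrary, $\int\|a\|^2\rmd t\to0$ in probability.

By Theorem \ref{form} and an argument by contradiction, for each $\delta>0$ there is $\delta'>0$ such that $\dist(X^\ve,\mathcal D)\le\delta$ whenever $\ve<\delta'$, $\Omega_\ve$ occurs and $\int\|a\|^2\rmd t<\delta'$. This gives the second claim.
\end{proof}

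The rest of the section proves Proposition \ref{ringing}. We condition on the past up to $t_0$, and constants $C$ may now depend on $\Lambda$. The symbol $\oo$ denotes any quantity bounded by $C\ve^{c'}L^{C'}$, where $c'>0$ and $C'$ depend only on $\alpha$ and $\beta$. Only finitely many such quantities occur. We fix $c$ so small that all of them are at most $L^{-50}$ for small $\ve$.

\subsection{The reference system}\label{reference}
Let $J=L^{200}$. By \eqref{sound}, a ringing solution has $\|a_\tau\|_{-1}\le C$. So the $2J+1$ Fourier coefficients of $P_{\le J}a$ are bounded and $CJ$-Lipschitz in $\tau$. By choosing a maximal separated family, we cover the ringing solutions by at most $\exp(L^{700})$ \textit{classes} of the form
\[
\sup_{s,\tau}|P_{\le J}a-g|\le L^{-50},
\]
where $g=P_{\le J}a^*$ for some ringing solution $a^*$. We fix one class. By \eqref{sound}, $g$ satisfies \eqref{gbounds} with $C_0=C_0(\Lambda)$. Indeed $\|a_\tau^*\|_{\beta-1}\le C\|v^*\|_\beta$, and $\int_0^\tau g$ differs from $P_{\le J}(q^*(\tau)-q^*(0))$ by $\oo$. Since $r-\frac12>\frac14$, every member of the class satisfies
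\be\label{class}
\int_0^L\|a-g\|_\infty\,\rmd\tau\le CL^{-49}.
\ee
Also $\int\|g\|_\infty\rmd\tau\le C$ over each step $[\tau_{j-1},\tau_j]$.

\subsubsection*{Bending variables} Let $T^0=T(t_0)$. Choose a $d\times(d-1)$ matrix $n(s)$ whose columns form an orthonormal basis of $T^0(s)^\perp$, with $\|n\|_{1+r}\le C$. For $d=2$ rotate $T^0/|T^0|$. For $d\ge3$ the curve $T^0/|T^0|$ has bounded length, so it misses a spherical cap of radius $1/C$, and the complement of a cap carries a smooth frame. Writing $n\cdot f$ for $n^\top f$, define
\[
\Y=\big(\partial_s(n\cdot T),\ -\partial_s(n\cdot\partial_s^{-1}v)\big).
\]
A ringing solution has $\|\Y\|\le C$. We compare $\Y$ with the linear equation
\be\label{linear}
\Y_\tau=\mathcal A\Y,\qquad\mathcal A(y,w)=\big(\hat\mu w,\,-(\hat\mu+g)y\big),\qquad\hat\mu=-\ve\partial_s^2 .
\ee
Its propagator $\mathcal S$ is bounded on $L^2$ by $C$ over each step.

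\subsubsection*{Bands} Let $N=\ve^{-1/2}$ and $\Delta=\lfloor\ve^{-1/4}\rfloor$. Let $k_0$ and $k_1$ be the first and last multiples of $\Delta$ in $[NL^{-2},NL^2]$. For $0\le j\le M$ put $B_j=[k_0+j\Delta,k_1-j\Delta)$. On these bands $L^{-4}\le\hat\mu\le L^4$, and each contains $[\frac32k_0,\frac34k_1]$. The bands shrink with $j$ so that modes outside them cannot enter the estimates at leading order.

Let $E_j$ be the space of $\R^{2(d-1)}$-valued functions with wave numbers $|k|\in B_j$. Its $L^2$ norm is written $|\cdot|$. Let $\chi_j$ be a Fourier multiplier with values in $[0,1]$ and Lipschitz constant $C/\Delta$, equal to $1$ on $B_j$ and to $0$ outside $B_{j-1}$. Then $\|[\chi_j,g]\|\le CJ^{3/2}/\Delta=\oo$. For $1\le j\le M$ set
\[
Y_j=P_{B_j}\Y(\tau_j),\qquad U_j=P_{B_j}\mathcal S(\tau_j,\tau_{j-1})\chi_j .
\]
On $\mathbb E=E_1\oplus\dots\oplus E_M$ define $(\D Y)_j=Y_j-U_jY_{j-1}$, where $Y_0=0$.

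\subsubsection*{Coordinates for the noise} Let $\eta\in\mathbb E$ and write $\eta_j=(\eta_j^y,\eta_j^w)$. On $[\tau_{j-1},\tau_j]$ let $y^c$ be the cubic polynomial in $\tau$ for which $(y^c,y^c_\tau)$ equals $(0,0)$ at $\tau_{j-1}$ and $(\eta^y_j,\hat\mu\eta^w_j)$ at $\tau_j$. Put
\[
\Y^c=(y^c,\hat\mu^{-1}y^c_\tau),\qquad G=\hat\mu^{-1}y^c_{\tau\tau}+(\hat\mu+g)y^c,\qquad F[\eta]=-n'G,\qquad n'=P_{\le k_0/4}\,n .
\]
Thus $\Y^c_\tau=\mathcal A\Y^c+(0,G)$, and $\Y^c$ goes from $0$ to $\eta_j$ during the step. On that step,
\be\label{control}
\sup\|\Y^c\|+\int\big(\|G\|+\|F\|\big)\rmd\tau\le CL^8|\eta_j| .
\ee
Since $\|n-n'\|_\infty=\oo$, the linear map $\eta\mapsto F$ is injective. The wave numbers of $F$ lie in $[k_0/4,3k_1]\subset[\ve^{-1/3},\ve^{-2/3}]$. By Assumption \ref{noise}, the path $\int_0^\tau F[\eta]$ therefore belongs to the Cameron--Martin space of the noise. Its norm there is at most $|\eta|/\kappa$, where $\kappa=\ve^{C}\exp(-\ve^{-c_0})$. Expanding the noise in an orthonormal basis of the space of these paths, we obtain
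\be\label{split}
W(t_0+\ve\tau)-W(t_0)=W'(\tau)+\int_0^\tau F[\eta]\,\rmd\tau',
\ee
where $\eta$ is Gaussian with covariance at least $\kappa^2$ and is independent of $W'$. We now condition on $W'$ as well. Let $\mathcal C\subset\mathbb E$ be the closed set of $\eta$ for which the solution belongs to our class.

\subsection{The difference of two ringing solutions}
\begin{lemma}\label{pair}
Let two points of $\mathcal C$ differ by $\delta\eta$, and let the corresponding vectors $Y$ differ by $\delta Y$. Then
\[
|(\D\,\delta Y)_j-\delta\eta_j|\le L^{-35}\max_{i\le j}\big(|\delta Y_i|+|\delta\eta_i|\big),\qquad1\le j\le M .
\]
\end{lemma}
\begin{proof}
Let $\zeta,u,b$ be the differences of $T,v,a$, and let bars denote averages of the two solutions. Let $F$, $G$, $\Y^c$ be built from $\delta\eta$. The differences vanish at $\tau=0$ and satisfy exactly
\be\label{diff}
\begin{gathered}
\zeta_\tau=\ve u_s,\qquad u_\tau=-\ve\zeta_{sss}-\ve\Gamma_\ve u+(b\bar T+\bar a\zeta)_s+F,\\
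\ve b=\bar T\cdot\zeta,\qquad b_\tau=\bar T\cdot u_s+\zeta\cdot\bar v_s .
\end{gathered}
\ee
Let $\omega(\tau)$ be $1$ plus the sum of $\|v\|_\beta+\|a\|_r+\|T\|_{1+r}$ over both solutions. Then $\int_0^L\omega\le CL$, and $\int\omega\le C$ over each step. Define $\E\geq0$ by
\[
\E^2=\|u\|^2+\|\zeta_s\|^2+\|b\|^2+(\ve L)^{-1}\|\zeta\|^2 .
\]

\textit{Step 1: small terms.} By interpolation,
\[
\|\zeta\|_\theta\le C(\ve L)^{(1-\theta)/2}\E\quad(0\le\theta\le1),\qquad\|\zeta\|_\infty\le C(\ve L)^{1/4}\E .
\]
From $\|b\|_1\le C\E/\ve$ we get $\|b\|_{1-\beta}\le C\ve^{\beta-1}\E$. From $\|\bar a\|_{1+r}\le C\omega/\ve$ we get $\|\bar a\|_1\le C\ve^{r-1}\omega$. As $\beta>\frac34$, there is $\theta>\frac12$ with $(1-\theta)/2>1-\beta$, and $\|b\zeta\|_{1-\beta}\le C\|b\|_{1-\beta}\|\zeta\|_\theta$. Using also $r>\frac34$, we conclude that
\be\label{small}
|\langle b,\zeta\cdot\bar v_s\rangle|\le\oo\,\omega\E^2,\qquad\|\bar a\|_1\|\zeta\|_\infty\le\oo\,\omega\E .
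\ee
Finally $\|\bar T-T^0\|_{\beta-1}\le C\ve L$. Interpolating with the $H^1$ bound,
\be\label{frozen}
\|\bar T-T^0\|\le C(\ve L)^{4/5},\qquad\|\bar T-T^0\|_\infty\le C(\ve L)^{2/5}.
\ee

\textit{Step 2: the band controls the whole difference.} Let $P_\circ=P_{[2k_0,k_1/2]}$. We claim that
\be\label{slaved}
\E(\tau)\le C\int_0^\tau\big(\omega\|P_\circ\zeta_s\|+\|F\|\big)\rmd\tau' .
\ee
In the energy identity for \eqref{diff} the terms $\langle(b\bar T)_s,u\rangle$ and $\langle b,\bar T\cdot u_s\rangle$ cancel, and the damping has a good sign. Let $a^\flat=P_{\le L^4}\bar a$. Then
\[
\|\bar a-a^\flat\|_\infty\le C\omega/L,\qquad\|a^\flat\|_\infty\le C\min(\omega,L^2),\qquad\|a^\flat_\tau\|_\infty\le CL^3\omega .
\]
Together with \eqref{small}, this gives
\[
\tfrac12(\E^2)_\tau\le\langle a^\flat\zeta_s,u\rangle+C\omega L^{-1}\E^2+\|F\|\,\E .
\]
We split $\zeta$ at the wave numbers $2k_0$ and $k_1/4$. The low part has $\|P_{<2k_0}\zeta_s\|\le CL^{-3/2}\E$. The middle part contributes at most $C\omega\|P_\circ\zeta_s\|\E$. For the high part $\zeta^+=P_{>k_1/4}\zeta$, integrate by parts. By \eqref{small} the result is $-\langle a^\flat\zeta^+,u_s\rangle$ up to $\oo\,\omega\E^2$.

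In the pairing with $P_{\le k_1/4}u_s$, only wave numbers of $\zeta^+$ below $k_1/2$ matter. This pairing is again at most $C\omega\|P_\circ\zeta_s\|\E$. Since $P_{>k_1/4}u_s=\zeta^+_\tau/\ve$, what remains is
\[
-\frac1{2\ve}\partial_\tau\langle a^\flat\zeta^+,\zeta^+\rangle+\frac1{2\ve}\langle a^\flat_\tau\zeta^+,\zeta^+\rangle,\qquad\text{where }\ \frac1\ve\|\zeta^+\|^2\le CL^{-4}\E^2 .
\]
The second term is at most $C\omega L^{-1}\E^2$. The first is absorbed by passing to $\E^2+\ve^{-1}\langle a^\flat\zeta^+,\zeta^+\rangle$, which is comparable to $\E^2$. Gronwall's lemma gives \eqref{slaved}.

\textit{Step 3: the equation in the band.} Put $z=\partial_s^{-1}u$. Then $\delta\Y=(y,w)$ with $y=\partial_s(n\cdot\zeta)$ and $w=-\partial_s(n\cdot z)$, and $\|\delta\Y\|\le C\E$. We claim that
\be\label{band}
\delta\Y_\tau=\mathcal A\,\delta\Y+(0,G)+\mathcal R,\qquad
\|P_{B_0}\mathcal R\|\le\big(C\|\bar a-g\|_\infty+\oo\,\omega\big)\E+\oo\,\|G\| .
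\ee
By \eqref{diff},
\[
\zeta_\tau=\ve z_{ss},\qquad z_\tau=-\ve\zeta_{ss}-\ve\Gamma_\ve z+b\bar T+\bar a\zeta-\xi(\tau)+\partial_s^{-1}F,
\]
where $\xi$ is the mean of $b\bar T+\bar a\zeta$ and $|\xi|\le C\E$. We apply $P_{B_0}\partial_s(n\,\cdot\,)$ to each term.
\begin{itemize}
\item For $f=z$ or $f=\zeta$, we have $n\cdot f_{ss}=(n\cdot f)_{ss}-(n_s\cdot f)_s-n_s\cdot f_s$. The first term gives $\hat\mu w$ and $-\hat\mu y$. The others contribute at most $C(\ve k_1^2k_0^{-r}+\ve k_1)\|f\|_1\le\oo\,\E$, because $n_s\in H^r$.
\item By \eqref{damping}, the damping contributes at most $C\ve k_1^{2\beta}\|\Gamma_\ve z\|_{1-2\beta}\le C\ve^{1-\alpha-\beta}L^4\E=\oo\,\E$.
\item Since $n\cdot T^0=0$, Bernstein's inequality and \eqref{frozen} bound the stiff term by $Ck_1^{3/2}\|b\|\,\|\bar T-T^0\|\le\oo\,\E$.
\item We have $\partial_s(\bar a\,n\cdot\zeta)=gy+(\bar a-g)y+\bar a_s\,n\cdot\zeta$. The last term is covered by \eqref{small}.
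\item The mean contributes $\|P_{B_0}n_s\|\,|\xi|\le Ck_0^{-r}\E$.
\item The force gives $n^\top n'G-n_s\cdot\partial_s^{-1}F$, which differs from $G$ by at most $\oo\,\|G\|$.
\end{itemize}
This proves \eqref{band}.

Next, write $\zeta=n(n\cdot\zeta)+\zeta^\parallel$. From $T^0\cdot\zeta=\ve b+(T^0-\bar T)\cdot\zeta$ and \eqref{frozen} we get $k_1\|\zeta^\parallel\|\le\oo\,\E$. Hence $P_\circ\zeta_s=P_\circ(n'y)$ up to $\oo\,\E$. The function $P_\circ(n'y)$ involves only wave numbers of $y$ in $[\frac32k_0,\frac34k_1]$. So for every $j$,
\be\label{link}
\|P_\circ\zeta_s\|\le C\|\chi_j\delta\Y\|+\oo\,\E .
\ee

\textit{Step 4: conclusion.} Let $\E_j=\sup_{[0,\tau_j]}\E$ and $\mathcal N_j=\max_{i\le j}(|\delta Y_i|+|\delta\eta_i|)$, and note that $\delta Y_0=0$. On the $j$th step, $\chi_j(\delta\Y-\Y^c)$ solves \eqref{linear} with the source $\chi_j\mathcal R-(0,[\chi_j,g](y-y^c))$. By Duhamel's formula, \eqref{class}, \eqref{control} and \eqref{band},
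\be\label{step}
\big\|\chi_j(\delta\Y-\Y^c)(\tau)-\mathcal S(\tau,\tau_{j-1})\chi_j\delta Y_{j-1}\big\|\le CL^{-49}\big(\E_j+L^8\mathcal N_j\big).
\ee
With \eqref{link}, this shows that $\|P_\circ\zeta_s\|\le CL^8\mathcal N_j+CL^{-49}\E_j$ on $[0,\tau_j]$. Then \eqref{slaved} gives
\[
\E_j\le CL^9\mathcal N_j+CL^{-48}\E_j+CML^8\mathcal N_j,
\]
so that $\E_j\le CL^{13}\mathcal N_j$. Now set $\tau=\tau_j$ in \eqref{step} and apply $P_{B_j}$. The left side becomes $|(\D\,\delta Y)_j-\delta\eta_j|$, and the right side is at most $CL^{-36}\mathcal N_j$.
\end{proof}

\subsection{Volume growth of the reference system}
\begin{lemma}\label{volume}
There is $c_2=c_2(\Lambda)>0$ such that $\tr\phi(|\D|)\ge c_2NL$ for small $\ve$.
\end{lemma}
\begin{proof}
We use Mirsky's inequality \cite{Mi}: the $\ell^1$ distance between the ordered singular values of two matrices is at most the trace norm of their difference. The Lipschitz constant of $\phi$ is at most $L^{17}$. So changing $\D$ by $\oo\,N$ in trace norm changes $\tr\phi(|\D|)$ by $\oo\,N$. Regard each $U_j$ as an operator on $E_0$. This extends $\D$ to $E_0^M$ by an identity block, which has no effect because $\phi(1)=0$.

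A real function in $E_0$ is determined by its complex Fourier coefficients with $k>0$. Split $B_0$ into blocks of $\Delta$ consecutive wave numbers. On each block, replace $\hat\mu$ by its value at the left endpoint. Replace also the convolution matrix $\hat g(k-k')$ by the circulant matrix in which $k-k'$ is taken modulo $\Delta$. Call the resulting generator $\mathcal A^0$.

The first replacement has norm at most $C\ve k_1\Delta=\oo$. The second has norm at most $CJ^{1/2}$, and affects only the columns within distance $J$ of an endpoint of a block. Hence $(\mathcal A-\mathcal A^0)|_{E_0}$ has trace norm $\oo\,N$. The cutoffs in $U_j$ amount to a change of bounded norm and of rank $CM\Delta=\oo\,N$. By Duhamel's formula, $U_j$ is within $\oo\,N$ in trace norm of the one-step propagator of $\mathcal A^0$.

The discrete Fourier transform on each block diagonalizes the circulant. Its eigenvalues are the values of $g$ at the points $s\in2\pi\mathbb Z/\Delta$. So $\mathcal A^0$ is an orthogonal sum of systems \eqref{hilleq}, with $2(d-1)$ real copies for each block and each such point. The corresponding cell in the $(s,k)$ plane has area $2\pi$, and $\tr\phi(|\D_{s,\ve k^2}|)$ varies by $\oo$ across it. Comparing the sum with an integral and substituting $\mu=\ve k^2$,
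\[
\tr\phi(|\D|)=\frac{(d-1)N}{2\pi}\int_\T\int_{L^{-4}}^{L^4}\tr\phi(|\D_{s,\mu}|)\frac{\rmd\mu}{\sqrt\mu}\,\rmd s+\oo\,N .
\]
Proposition \ref{growth} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{ringing}}
By Lemma \ref{pair}, we may apply Lemma \ref{ball} with $\rho=L^{-35}$ and $R=CM^{1/2}$. Since $\dim\mathbb E\le CNL^7$, we have $\rho'\dim\mathbb E\le N$. Since $c_0=c/8$, we have $\log(2R/\kappa)\le L^{1/4}$ for small $\ve$. Moreover $\phi(x)\le\log x$ for $x>\vartheta$, and $\phi(x)\le-L^{1/4}$ for $x\le\vartheta$. Therefore
\[
\mathbb P(\eta\in\mathcal C)\le\exp\big(3N-\tr\phi(|\D|)\big)\le\exp(3N-c_2NL).
\]
This bound is uniform in $W'$ and in the past. We sum it over the classes, of which there are at most $\exp(L^{700})\le e^N$. For small $\ve$ the total is at most $e^{-N}$. \qed

\section{Viscous limit: uniqueness}\label{uniq}

\begin{proof}[Proof of Corollary \ref{unique}]
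We first check that all limits in Theorem \ref{form} have the stated regularity. By the energy inequality and Fatou's lemma, $v\in L^2_tH^1$. Splitting $v^\ve$ at a large fixed wave number and using \eqref{energy} for the high part, we also get $\limsup_{\ve\to0}\int\|D_lv^\ve\|^2\rmd t\le Cl^2$. Then \eqref{differences} gives $T\in L^2_tH^2$. In the proof of Theorem \ref{main} we may thus replace $\mathcal D$ by its subset with $T,m\in L^2_tH^2$. It remains to show that this subset has at most one element.

Write $T=(\cos\theta,\sin\theta)$, $p=T\wedge m$ and $q=T\cdot m$. The two components of $T_t=m_{ss}$, together with \eqref{weakeq}, read
\begin{gather*}
-q_{ss}+\theta_s^2q=-(p\theta_s)_s-p_s\theta_s,\\
\theta_t=p_{ss}+q\theta_{ss}+2q_s\theta_s-p\theta_s^2,\qquad p_t=(\nu-q)\theta_t-\theta_{ss}.
\end{gather*}
So $\Theta=(\theta,p)$ has $\Theta_t,\Theta_{ss}\in L^2_tL^2$ and is continuous in $H^1$. The curve is closed, so $\theta$ is not constant, and $-\partial_s^2+\theta_s^2:H^1\to H^{-1}$ is invertible. Hence $q$ is continuous in $H^1$, and two solutions satisfy $\|\delta q\|_1\le C\|\delta\Theta\|_1$. Their difference solves
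\[
\delta\Theta_t=\mathsf M(q)\,\delta\Theta_{ss}+f,\qquad
\mathsf M(q)=\begin{pmatrix}q&1\\(\nu-q)q-1&\nu-q\end{pmatrix},
\]
where $\|f\|\le F_0(t)\|\delta\Theta\|_1+C\|\delta\Theta_s\|_\infty$ for some $F_0\in L^2_t$. We have $\mathsf P(q)\mathsf M(q)=\mathsf M(0)\mathsf P(q)$ with $\mathsf P(q)=\left(\begin{smallmatrix}1&0\\q&1\end{smallmatrix}\right)$. The eigenvalues of $\mathsf M(0)$ have positive real part.

Suppose the solutions agree at time $t_1$, and let $I=[t_1,t_2]$ have length at most one. Choose a smooth function $q_0(s)$ and put $V=\mathsf P(q_0)\delta\Theta$. Then $V_t=\mathsf M(0)V_{ss}+\tilde f$, and by Fourier series
\[
\|V\|_{L^\infty(I;H^1)}+\|V_{ss}\|_{L^2(I;L^2)}\le C\|\tilde f\|_{L^2(I;L^2)} .
\]
Here $\|\tilde f\|\le C\|q-q_0\|_\infty\|V_{ss}\|+C(q_0)\big((1+F_0)\|V\|_1+\|V\|_1^{1/2}\|V_{ss}\|^{1/2}\big)$. Take $q_0$ uniformly close to $q(t_1)$, and then take $I$ short. The right side is absorbed, so $V=0$ on $I$. By continuity the solutions agree on $[0,t_*]$.
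\end{proof}

\appendix
\section{A small ball estimate}\label{app}

\begin{lemma}\label{ball}
Let $\mathbb E=E_1\oplus\dots\oplus E_M$ be a Euclidean space. Let $(\D Y)_j=Y_j-U_jY_{j-1}$ with linear maps $U_j$ and $Y_0=0$. Let $\eta$ be a Gaussian vector in $\mathbb E$ with covariance at least $\kappa^2$. Let $\mathcal C\subset\mathbb E$ be a Borel set and $Y:\mathcal C\to\mathbb E$ a map with $|Y|\le R$ such that, for any two points of $\mathcal C$ and all $j$,
\be\label{hyp}
|(\D\,\delta Y)_j-\delta\eta_j|\le\rho\max_{i\le j}\big(|\delta Y_i|+|\delta\eta_i|\big).
\ee
Suppose $0<\vartheta\le1$ and $\rho':=4\rho M^{1/2}/\vartheta\le\frac12$. Let $\mathsf s_i$ be the singular values of $\D$, and let $\mathsf n$ of them be at most $\vartheta$. Then
\[
\mathbb P(\eta\in\mathcal C)\le e^{3\rho'\dim\mathbb E}\Big(\frac{2R}\kappa\Big)^{\mathsf n}\prod_{\mathsf s_i>\vartheta}\frac1{\mathsf s_i}.
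\]
\end{lemma}
\begin{proof}
By \eqref{hyp} and induction on $j$, the map $Y$ is Lipschitz and $Y_j$ depends only on $\eta_1,\dots,\eta_j$. By inner regularity we may assume that $\mathcal C$ is compact. We use twice the following fact. If a map on a subset of $\R^k$ multiplies all distances by at least $\lambda$, then its inverse is Lipschitz, so it multiplies the measure of any compact set by at least $\lambda^k$.

If two points agree in their first $j-1$ entries, then \eqref{hyp} gives $|\delta\eta_j|\le(1+3\rho)|\delta Y_j|$. In particular $Y$ is injective. Let $\mathsf g$ be the density of $\eta$. Replace $\eta_M$ by $Y_M$, then $\eta_{M-1}$ by $Y_{M-1}$, and so on. Fubini's theorem gives
\[
\mathbb P(\eta\in\mathcal C)\le(1+3\rho)^{\dim\mathbb E}\int_{Y(\mathcal C)}\mathsf g(\eta(Y))\,\rmd Y .
\]

Let $\mathbb V$ be the span of the right singular vectors with $\mathsf s_i>\vartheta$, and let $\Pi$ be the orthogonal projection onto $\D\mathbb V$. The conditional covariance of $(I-\Pi)\eta$ given $\Pi\eta$ is at least $\kappa^2$. Hence $\mathsf g(\eta)\le\kappa^{-\mathsf n}\mathsf g_\Pi(\Pi\eta)$, where $\mathsf g_\Pi$ is the density of $\Pi\eta$.

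Fix the component of $Y$ in $\mathbb V^\perp$. On this slice $\delta Y\in\mathbb V$, so $|\delta Y|\le|\D\,\delta Y|/\vartheta$. Summing \eqref{hyp} in squares,
\[
|\D\,\delta Y-\delta\eta|\le\rho M^{1/2}\big(|\delta Y|+|\delta\eta|\big),\qquad\text{whence}\qquad|\D\,\delta Y-\delta\eta|\le\rho'|\D\,\delta Y| .
\]
Therefore $|\Pi\,\delta\eta|\ge(1-\rho')|\D\,\delta Y|$. Since $\mathsf g_\Pi$ has integral one, the integral of $\mathsf g_\Pi(\Pi\eta(Y))$ over the slice is at most $(1-\rho')^{-\dim\mathbb E}\prod_{\mathsf s_i>\vartheta}\mathsf s_i^{-1}$. The component in $\mathbb V^\perp$ ranges over a set of volume at most $(2R)^{\mathsf n}$. Multiplying these bounds proves the lemma.
\end{proof}

\end{document}
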